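\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\bfit}{b_{\rm fit}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vE}{\boldsymbol{\mathcal{E}}}

\begin{document}

\title{\bf Shrinkage in elastic photoproduction of $J/\Psi$\\
up to $W=1$ TeV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transverse momentum spectrum of exclusive $J/\Psi$ production in
$pp$ collisions is used to determine the trajectory exchanged in
$\gamma p\to J/\Psi p$ up to $W=1$ TeV. The slope of this spectrum
differs from the $\gamma p$ slope, because two photon energies
contribute, the photon has transverse momentum, the two amplitudes
interfere and the protons rescatter. We derive a closed formula
containing all four effects and invert it with published LHCb and H1
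results. For an exponential $t$ dependence, the $\gamma p$ slope at
1 TeV is $b=7.3^{+0.4}_{-0.3}$ GeV$^{-2}$, and the trajectory between
78 GeV and 1 TeV is
$\alpha(t)=(1.195\pm0.015)+(0.24^{+0.05}_{-0.04})\,t$. This gives
$\alpha'>0.17$ GeV$^{-2}$ at 95\% confidence level, where earlier
measurements gave lower limits of at most 0.10 GeV$^{-2}$. The value of
$\alpha'$ is compatible with that of the soft Pomeron, and is nearly
twice the one read directly from the $pp$ slopes.
\end{abstract}

\section{Introduction}

The exchange in a diffractive reaction is described by an effective
trajectory $\alpha(t)=\alpha_0+\alpha' t$, defined by
\begin{equation}
\frac{d\sigma}{dt}=f(t)\,W^{4\alpha(t)-4}.
\label{eq:regge}
\end{equation}
If $d\sigma/dt\propto e^{bt}$, the peak shrinks with energy as
\begin{equation}
b=b_0+4\alpha'\ln(W/90~{\rm GeV}).
\label{eq:shrink}
\end{equation}
The slope $\alpha'$ measures how fast partons diffuse in the transverse
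plane~\cite{gribov}. Soft reactions have $\alpha_0\approx1.08$ and
$\alpha'\approx0.25$ GeV$^{-2}$~\cite{dl}, while a hard exchange is
expected to diffuse much less. From here on, all slopes and squared
lengths are in GeV$^{-2}$.

Levy~\cite{levy} applied equation~(\ref{eq:regge}) to
$\gamma p\to J/\Psi p$ between $W=16$ and 90 GeV. He found
$\alpha(t)=(1.153\pm0.027)+(-0.001\pm0.072)t$ and concluded that
diffusion is unimportant at those energies. Larger HERA samples, reaching
$W\approx300$ GeV, later established a small shrinkage:
\begin{align*}
\text{ZEUS~\cite{zeus}:}\quad
&\alpha_0=1.200\pm0.009^{+0.004}_{-0.010},
&\alpha'&=0.115\pm0.018^{+0.008}_{-0.015},\\
\text{H1~\cite{h105}:}\quad
&\alpha_0=1.224\pm0.010\pm0.012,
&\alpha'&=0.164\pm0.028\pm0.030.
\end{align*}
The weighted mean of these slopes is $\alpha'_{\rm HERA}=0.124\pm0.018$.

Higher energies are reached in $pp\to p\,J/\Psi\,p$. Either proton can
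emit the photon, so a meson of mass $M$ and rapidity $y$ is produced at
two $\gamma p$ energies,
\begin{equation}
W_\pm^2=M\sqrt{s}\,e^{\pm y}.
\end{equation}
LHCb~\cite{lhcb24} fitted one exponential in $p_T^2$ in each of ten
rapidity intervals. Describing these slopes by equation~(\ref{eq:shrink})
with $W=W_+$ gave $\alpha'=0.133\pm0.024\pm0.006$. The shrinkage thus
appears to keep its HERA value at TeV energies. None of the three
measurements, nor their weighted mean, gives a 95\% lower limit on
$\alpha'$ above 0.10.

The $p_T^2$ slope, however, is not $b(W_+)$, and the physics behind the
difference is known. Klein and Nystrand~\cite{kn} pointed out the
interference of the two amplitudes in $pp$ collisions. Sch\"afer and
Szczurek~\cite{ss} computed the full amplitude with absorption.
Harland-Lang, Khoze and Ryskin~\cite{superchic} showed that the photon's
transverse momentum and absorption shift the fitted slope. Toll and
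Nattoja~\cite{sartre} recently included these effects in an event
generator. These calculations are numerical, and predict the spectrum
from an assumed $\gamma p$ amplitude.

In this note we go in the opposite direction. Starting from the same kind
of amplitude, we obtain the fitted slope in closed form and solve for the
$\gamma p$ slope at 1 TeV. Comparison with HERA then gives the
trajectory. To our knowledge, neither the closed form nor the inversion
has been given before.

\section{The data}

The high energy input is the LHCb measurement at $\sqrt s=13$ TeV in
ref.~\cite{lhcb18}. There the background was subtracted, with the
proton dissociation estimated from forward shower counters. The remaining
$p_T^2$ spectrum was fitted with one exponential, giving
\begin{equation}
\bfit=5.93\pm0.08 .
\label{eq:lhcb}
\end{equation}
The signal region is $p_T^2<0.8$ GeV$^2$ and its purity is 0.755. The
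event counts in table~2 of that paper give a mean rapidity $y=3.23$, with
an rms spread of 0.52. At this rapidity $W_+=1009$ GeV and
$W_-=39.9$ GeV. We write $b_\pm$ and $\sigma_\pm$ for the $\gamma p$
slopes and cross sections at $W_\pm$.

The reference point is the latest H1 measurement~\cite{h113},
\begin{equation}
b_H=4.88\pm0.15\quad\text{at}\quad W_H=78~{\rm GeV}.
\end{equation}
The earlier values at 90 GeV are lower: 4.63 from H1~\cite{h105} and 4.15
from ZEUS~\cite{zeus}. Of the three, our choice gives the least
shrinkage. Since $W_-$ lies inside the HERA range, we take
\begin{equation}
b_-=b_H-4\alpha'_-\ln(W_H/W_-)=4.55,\qquad \alpha'_-=0.124\pm0.06 .
\end{equation}
Here $\alpha'_-$ is the HERA mean. Its error is enlarged because the
local value near 40 GeV may differ from that mean.

Only the ratio $\rho=\sigma_-/\sigma_+$ of the cross sections is needed.
The H1 law $\sigma\propto W^{0.67\pm0.03}$~\cite{h113} gives
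$\rho=0.115$. LHCb observes a somewhat slower rise and attributes about
one third of the events to $W_-$~\cite{lhcb18}. With the photon fluxes
computed below, this share corresponds to $\rho\approx0.15$. We use
$\rho=0.13\pm0.02$.

The larger LHCb sample~\cite{lhcb24}, whose fit gave $b_0=4.80$ and the
$\alpha'$ quoted above, is kept for a separate check.

\section{Results}

\subsection{The fitted slope in closed form}

We first specify what an exponential fit measures. Let $\tau=p_T^2$, and
fit $ne^{-b\tau}$ to the spectrum by least squares, with a variance
proportional to $e^{-b\tau}e^{\lambda\tau}$. The case $\lambda=0$ is the
Poisson likelihood fit of a pure sample, and $\lambda=b$ gives equal
errors to all bins. Background and a finite fit range reduce the weight
of large $\tau$, which we model by an intermediate $\lambda$. Define
\begin{equation}
\Phi(\lambda)=\frac{\pi}{\alpha_{\rm em}}\int_0^\infty d\tau\,
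e^{-\lambda\tau}\frac{d\sigma}{dy\,d\tau}.
\end{equation}
The normal equations of the fit are $\Phi=n/(b+\lambda)$ and
$-\Phi'=n/(b+\lambda)^2$, so that
\begin{equation}
\bfit=-\frac{\Phi(\lambda)}{\Phi'(\lambda)}-\lambda .
\label{eq:bfit}
\end{equation}

Let the protons lose transverse momenta $\vk_1$ and $\vk_2$, so that the
meson has $\vp=\vk_1+\vk_2$. With helicity conservation, the amplitude is
a vector in the transverse polarization of the meson~\cite{ss}:
\begin{gather}
\mathbf{M}(\vk_1,\vk_2)=\mathbf{E}_+(\vk_1)T_+(\vk_2)
+\mathbf{E}_-(\vk_2)T_-(\vk_1),\label{eq:amp}\\
\mathbf{E}_\pm(\vk)=\frac{\vk\,e^{-ak^2/2}}{k^2+\mu_\pm^2},\qquad
T_\pm(\vk)=\sqrt{\sigma_\pm b_\pm}\;e^{-b_\pm k^2/2},\qquad
\mu_\pm=\frac{m_pM}{\sqrt s}e^{\pm y}.\nonumber
\end{gather}
The value $a=5$ reproduces the Dirac radius of the proton. Absorption
multiplies the rate at $pp$ impact parameter $R$ by
\begin{equation}
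P(R)=\left(1-e^{-R^2/2B}\right)^2=1-2e^{-R^2/2B}+e^{-R^2/B}.
\end{equation}
We take $B=21$, the measured elastic $pp$ slope. It gives
$\sigma_{\rm tot}=4\pi B=103$ mb, close to the measured
105 mb~\cite{atlas}. Then $\Phi=\Phi_\infty-2\Phi_{2B}+\Phi_B$, where a
weight $e^{-R^2/c}$ contributes
\begin{equation}
\Phi_c=\int\frac{d^2k_1\,d^2k_2}{\pi^2}\,e^{-\lambda p^2}
\int\frac{c\,d^2q}{4\pi}\,e^{-cq^2/4}\;
\mathbf{M}(\vk_1,\vk_2)\cdot\mathbf{M}(\vk_1-\vq,\vk_2+\vq).
\label{eq:phic}
\end{equation}
Since $\mu_\pm^2\le3.2\times10^{-5}$ GeV$^2$, we keep $\mu_\pm$ only where
it cuts off a logarithm. All the other terms reduce to one integral:
\begin{equation}
\int\frac{d^2k\,d^2k'}{\pi^2}\,\frac{\vk\cdot\vk'}{k^2k'^2}\,
e^{-x_1k^2-x_2k'^2+2g\,\vk\cdot\vk'}
=\sum_{j\ge0}\frac{g^{2j+1}}{(j+1)(x_1x_2)^{j+1}}
=-\frac1g\ln\Big(1-\frac{g^2}{x_1x_2}\Big).
\label{eq:master}
\end{equation}
The angular average gives the Bessel function $I_1(2gkk')$, whose power
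series is then integrated term by term.

\paragraph{Direct terms.}
Drop the label $\pm$, and let $\vk$ and $\vk'$ be the photon momenta in
the two factors of equation~(\ref{eq:phic}). The Gaussian integral over
$\vp$ gives $\sigma b/(b+\lambda)$ times
\begin{equation}
\exp\Big[-\tfrac14A(\vk+\vk')^2-\tfrac14C(\vk-\vk')^2\Big],\qquad
A=a+\frac{b\lambda}{b+\lambda},\quad C=a+b+c .
\label{eq:gauss}
\end{equation}
Equation~(\ref{eq:master}) applies with $x_1=x_2=(A+C)/4$ and
$g=(C-A)/4$. Including the factor $c/4$, the remaining integral is
\begin{equation}
J_c=\frac{c}{C-A}\ln\frac{(A+C)^2}{4AC},\qquad
\frac{dJ_c}{dA}=\frac{J_c}{C-A}-\frac{c}{A(A+C)} .
\end{equation}
For $c=\infty$ one has $\vk'=\vk$, and the integral is instead
\begin{equation}
\int_0^\infty\frac{k^2\,dk^2}{(k^2+\mu^2)^2}\,e^{-Ak^2}=L-\ln A,\qquad
L=-\ln\mu^2-\gamma_E-1 .
\end{equation}

\paragraph{Interference.}
The two cross terms are equal. Put $\vk=\vk_1$ and $\vk'=\vk_2+\vq$, so
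that $\vq=\vk+\vk'-\vp$. Apart from the form factors, the exponent is
\[
-\lambda p^2-\tfrac12b_+(\vp-\vk)^2-\tfrac12b_-(\vp-\vk')^2
-\tfrac14c\,(\vk+\vk'-\vp)^2 .
\]
Let $\beta_\pm=b_\pm/2+c/4$ and $D=\lambda+(b_++b_-)/2+c/4$. Integration
over $\vp$ leaves $c/(4D)$ times the integral~(\ref{eq:master}), with
\[
x_{1,2}=\frac a2+\beta_\pm-\frac{\beta_\pm^2}{D}=\frac{u_\pm}{8D},\qquad
g=\frac{\beta_+\beta_-}{D}-\frac c4=-\frac{w}{4D},
\]
where
\begin{equation}
w=c\lambda-b_+b_-,\qquad
u_\pm=a(4\lambda+2b_++2b_-+c)+(2b_\pm+c)(2\lambda+b_\mp).
\end{equation}
Each cross term is therefore $\sqrt{\sigma_+\sigma_-b_+b_-}\,h_c$, with
\begin{equation}
h_c=\frac cw\ln\Big(1-\frac{4w^2}{u_+u_-}\Big),\qquad
h_\infty=\frac1\lambda\ln\Big(1-
\frac{4\lambda^2}{(a+2\lambda+b_+)(a+2\lambda+b_-)}\Big).
\end{equation}

\paragraph{The sum.}
Define $N_\pm=(L-\ln A-2J_{2B}+J_B)_\pm$, which is the photon flux after
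absorption, and $h=h_\infty-2h_{2B}+h_B$. Then
\begin{align}
\Phi&=\sum_\pm\frac{\sigma_\pm b_\pm}{b_\pm+\lambda}N_\pm
+2\sqrt{\sigma_+\sigma_-b_+b_-}\;h,\label{eq:phi}\\
-\Phi'&=\sum_\pm\sigma_\pm\left[\frac{b_\pm N_\pm}{(b_\pm+\lambda)^2}
-\frac{b_\pm^3}{(b_\pm+\lambda)^3}\frac{dN_\pm}{dA}\right]
-2\sqrt{\sigma_+\sigma_-b_+b_-}\;\frac{dh}{d\lambda}.\label{eq:dphi}
\end{align}
Together with equation~(\ref{eq:bfit}), these give the fitted slope in
terms of elementary functions.

\subsection{The direction of the bias}

The photon's transverse momentum enters through $dN/dA$, whose sign does
not depend on the model of absorption. For any bounded $P(R)\ge0$,
rearranging the exponent~(\ref{eq:gauss}) gives
\[
N=\int\frac{d^2r}{\pi}\,P_\nu(\vr)\,|\vE(\vr)|^2 .
\]
Here $\vE$ is the Fourier transform of $\vk\,e^{-Ak^2/2}/(k^2+\mu^2)$,
and $P_\nu\ge0$ is $P$ smoothed with $e^{-r^2/\nu}/(\pi\nu)$, where
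$\nu=a+b-A>0$. They satisfy $\partial_A\vE=\frac12\nabla^2\vE$ and
$\partial_AP_\nu=-\frac14\nabla^2P_\nu$. Integrating by parts,
\begin{equation}
\frac{dN}{dA}=-\int\frac{d^2r}{2\pi}\,P_\nu
\left(|\nabla\vE|^2-\vE\cdot\nabla^2\vE\right).
\end{equation}
For $\mu\to0$ one has $\vE=\vr\,(1-e^{-r^2/2A})/r^2$ and
$-\nabla^2\vE=\vr\,e^{-r^2/2A}/A^2$. These vectors are parallel, so
$dN/dA\le0$.

If the interference is left out, equations~(\ref{eq:phi})
and~(\ref{eq:dphi}) now imply
\begin{equation}
\frac1{\bfit+\lambda}\ \ge\ \frac{f_+}{b_++\lambda}
+\frac{f_-}{b_-+\lambda},
\end{equation}
where $f_\pm$ are the shares of the two direct terms in $\Phi$. Hence
$\bfit<b_+$ whenever $b_-<b_+$, for any absorption and any $\lambda\ge0$.
We have no such general statement for the interference. With the profile
used here, table~\ref{tab:num} shows that it lowers $\bfit$ further.

\subsection{The trajectory}

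At $y=3.23$ we have $L_+=8.775$ and $L_-=21.695$. Table~\ref{tab:num}
evaluates the formulae for $b_+=7.3$. At $\lambda=3$, the admixture of
$W_-$ lowers the slope from 7.30 to 6.39. The photon's transverse
momentum takes it to 6.16, and the interference to 5.91. The first effect
weakens as $\lambda$ grows while the last strengthens, so the total
depends little on the weighting of the fit.

\begin{table}[t]
\centering
\begin{tabular}{lrrr}
\hline
 & $\lambda=0$ & $\lambda=3$ & $\lambda=6$\\
\hline
$N_+$ & 5.750 & 5.660 & 5.618\\
$N_-$ & 18.640 & 18.571 & 18.543\\
$-dN_+/dA$ & 0.0463 & 0.0383 & 0.0354\\
$-dN_-/dA$ & 0.0416 & 0.0359 & 0.0342\\
$-h$ & 0.01075 & 0.02055 & 0.02393\\
$-dh/d\lambda$ & 0.00588 & 0.00176 & 0.00068\\
$\Phi/\sigma_+$ & 8.128 & 5.381 & 4.024\\
$-\Phi'/\sigma_+$ & 1.3963 & 0.6042 & 0.3394\\
\hline
$\bfit$ without $dN/dA$ and $h$ & 6.19 & 6.39 & 6.48\\
$\bfit$ without $h$ & 5.96 & 6.16 & 6.25\\
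$\bfit$, complete & 5.82 & 5.91 & 5.85\\
\hline
$\bfit$, complete, for $b_+=7.5$ & 5.91 & 6.02 & 5.98\\
$b_+$ giving $\bfit=5.93$ & 7.55 & 7.34 & 7.42\\
\hline
\end{tabular}
\caption{Evaluation of equations~(\ref{eq:bfit}), (\ref{eq:phi})
and~(\ref{eq:dphi}) for $b_-=4.55$, $\rho=0.13$, $a=5$ and $B=21$. All
rows but the last two have $b_+=7.3$.}
\label{tab:num}
\end{table}

We adopt $\lambda=3$, which gives the smallest $b_+$ of the three
choices. Near this point the formulae reduce to
\begin{equation}
\begin{split}
\bfit={}&5.907+0.55\,(b_+-7.3)+0.31\,(b_--4.55)-0.57\ln(\rho/0.13)\\
&+0.159\,\Delta L_+-0.023\,\Delta L_- ,
\end{split}
\label{eq:lin}
\end{equation}
where $\Delta L_\pm$ are the departures of $L_\pm$ from the values above.
The measurement~(\ref{eq:lhcb}) then gives $b_+=7.34$.

We apply equation~(\ref{eq:regge}) to the energies $W_H$ and $W_+$, for
which $4\ln(W_+/W_H)=10.24$. With $d\sigma/dt=\sigma b\,e^{bt}$,
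\begin{equation}
\alpha'=\frac{b_+-b_H}{10.24},\qquad
\alpha_0=1+\frac{\ln(\sigma_+/\sigma_H)+\ln(b_+/b_H)}{10.24}.
\end{equation}
Here $\ln(\sigma_+/\sigma_H)=-\ln\rho-0.67\ln(W_H/W_-)=1.591$ and
$\ln(b_+/b_H)=0.408$. The results are
\begin{align}
b(1~{\rm TeV})&=7.3^{+0.4}_{-0.3},\\
\alpha_0&=1.195\pm0.015,\\
\alpha'&=0.240\pm0.032\,({\rm data})\,^{+0.035}_{-0.027}\,({\rm model}).
\label{eq:result}
\end{align}
The last two are averages over $\ln W$ between 78 GeV and 1 TeV. We have
not assumed that $\alpha'$ is constant in this range. Adding the downward
errors in quadrature and treating them as Gaussian gives
\begin{equation}
\alpha'>0.17~{\rm GeV}^{-2}\qquad(95\%~\text{confidence level}).
\end{equation}

\subsection{Uncertainties}

The errors on $\alpha'$ are listed in table~\ref{tab:err}. Those from the
data are propagated with equation~(\ref{eq:lin}). The error on $\alpha_0$
is dominated by $\rho$. The model errors are assigned estimates, chosen
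as follows.

\begin{table}[t]
\centering
\begin{tabular}{llr}
\hline
Source & Variation & Change of $\alpha'$\\
\hline
LHCb slope & $\pm0.08$ & $\pm0.014$\\
H1 slope, also entering $b_-$ & $\pm0.15$ & $\mp0.023$\\
$\alpha'_-$ & $\pm0.06$ & $\pm0.009$\\
$\rho$ & $\pm0.02$ & $\pm0.016$\\
\hline
Absorption & $\pm0.07$ in $\bfit$ & $\mp0.012$\\
Neglected terms & $\pm0.05$ in $\bfit$ & $\mp0.009$\\
Curvature in $t$ & $\pm1$ GeV$^{-4}$ & $\mp0.023$\\
Weighting of the fit & $\lambda=0,\,6$ & $+0.021$\\
\hline
\end{tabular}
\caption{Errors on $\alpha'$ from the data (top) and the model (bottom).}
\label{tab:err}
\end{table}

Removing absorption altogether would lower $\bfit$ by 0.67, and we take a
tenth of this as its error. For comparison, raising $B$ to 23 changes
$\bfit$ by 0.02. A further 0.05 is allowed for the shape of the form
factor, the Pauli coupling, the phases of the amplitudes and the spread
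in rapidity.

The most important assumption is the exponential $t$ dependence. Suppose
that $d\sigma/dt$ carries an extra factor $e^{\kappa t^2/2}$ at all
energies. To first order, equation~(\ref{eq:bfit}) shows that a fitted
slope changes by $-2\kappa/(b+\lambda)$. This is $-0.224\kappa$ for the
$pp$ spectrum, treated as one exponential, and $-0.410\kappa$ for H1,
taking $\lambda=0$ there. Correcting both inputs gives
\begin{equation}
\Delta\alpha'=\frac{0.224/0.55-0.410\,(1+0.31/0.55)}{10.24}\,\kappa
=-0.023\,\kappa .
\end{equation}
We allow $\kappa=\pm1$ GeV$^{-4}$, which changes the local slope by a
quarter across the H1 range in $t$. Bringing $\alpha'$ down to the HERA
value would need $\kappa\approx5$ GeV$^{-4}$. This is close to the
curvature $b^2/4$ of a dipole form factor, a shape which H1 found to be
disfavoured~\cite{h105}.

The alternative inputs all raise $\alpha'$. The earlier H1 and ZEUS
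slopes raise it by 0.05 and about 0.12, respectively. The fit of
ref.~\cite{lhcb24} gives $\bfit=6.09$ at $y=3.23$, which raises it by
0.03. These shifts are not included in the errors, so the lower limit is
firmer than the upper end of the interval~(\ref{eq:result}).

\subsection{A check from the rapidity dependence}

The value of $\alpha'$ quoted in ref.~\cite{lhcb24} amounts to
$d\bfit/dy=0.266\pm0.049$. This derivative is measured within one
experiment, and is nearly insensitive to $b_H$ and $\kappa$.

Let $\alpha'_+$ be the local slope of the trajectory at $W_+$. Then
$db_\pm/dy=\pm2\alpha'_\pm$ and $dL_\pm/dy=\mp2$. We take
$d\ln\rho/dy=-\delta$, where $\delta=-(\ln\rho)/y=0.63$ is the mean power
of $W$ in the cross section. Equation~(\ref{eq:lin}) gives
\begin{equation}
\frac{d\bfit}{dy}=1.10\,\alpha'_+-0.62\,\alpha'_-+0.57\,\delta-0.364 .
\label{eq:dy}
\end{equation}
The last two terms almost cancel. As $y$ grows, the shrinkage at $W_+$ is
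partly offset by the widening of the peak at $W_-$. A constant
$\alpha'=0.124$ would give $d\bfit/dy\approx0.06$, far below the measured
value. Solving instead for $\alpha'_+$ gives
\begin{equation}
\alpha'_+=0.31\pm0.07 .
\end{equation}
The error combines 0.045 from LHCb, 0.034 from $\alpha'_-$ and 0.046 from
varying $\rho$ and $\delta$ together, with the coefficients re-evaluated.

The coefficients in equation~(\ref{eq:dy}) depend on $\lambda$, and
$\lambda=0$ would give $\alpha'_+\approx0.4$. We therefore use this result
only as a check. If the local slope rises linearly in $\ln W$ from 0.124
at 90 GeV to 0.31 at 1 TeV, its average over our range is 0.21. This
agrees with equation~(\ref{eq:result}).

\section{Discussion and conclusions}

The agreement between the HERA value of $\alpha'$ and the one read
directly from the $pp$ spectra is accidental. Once the $pp$ spectrum is
related to the $\gamma p$ amplitude, both the size of the LHCb slope and
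its rapidity dependence call for a stronger shrinkage. The rms transverse
radius of the interaction, $\sqrt{2b}$, grows from 0.62 fm at 78 GeV to
0.76 fm at 1 TeV.

The intercept stays near 1.2, while the slope is compatible with that of
the soft Pomeron. The picture of ref.~\cite{levy}, in which diffusion is
a small correction, therefore does not extend to 1 TeV. A shrinkage that
grows with energy was anticipated by Frankfurt, McDermott and
Strikman~\cite{fms}. Our $\alpha'$ exceeds the HERA mean by 2.5 standard
deviations, which indicates such growth but does not establish it.

This determination extends the energy range and strengthens the lower
limit on $\alpha'$. Its absolute error is still twice that of ZEUS at
lower energy. It also relies on the amplitude~(\ref{eq:amp}), on
published slopes rather than the spectra themselves, and on our model of
the weighting in the LHCb fit. Fitting the amplitude directly to the
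spectra would remove the last two limitations. Proton--lead collisions,
in which the photon source is known, offer an independent test. They
should show $b\approx7.3$ at $W=1$ TeV, whereas the HERA trajectory
extrapolates to about 6.1.

In conclusion, between $W=78$ GeV and 1 TeV the exchange in
$\gamma p\to J/\Psi p$ has the effective trajectory
$\alpha(t)=(1.195\pm0.015)+(0.24^{+0.05}_{-0.04})\,t$, with
$\alpha'>0.17$ GeV$^{-2}$ at 95\% confidence level.

\end{document}
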